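\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,indentfirst}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cay}{\textnormal{Cay}}
\newcommand{\Irr}{\textnormal{Irr}}
\newcommand{\Heis}{\textnormal{Heis}}
\newcommand{\Tr}{\textnormal{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Perfect State Transfer on Arbitrary Cayley Graphs of Extraspecial and Heisenberg Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sin and Sorci characterized perfect state transfer on normal Cayley graphs of extraspecial $2$-groups. We remove the normality hypothesis, and for every extraspecial $2$-group we determine exactly between which vertices, and at which minimum times, transfer can occur. We obtain the corresponding classification for Heisenberg groups of large dimension over any finite field of characteristic $2$, where times appear that are impossible for normal Cayley graphs. We also show that, unless $\mathrm{FPT}=\mathrm{W}[1]$, no criterion for arbitrary connecting sets can be checked in time polynomial in the valency.
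\end{abstract}

\section{Introduction}

A network of qubits coupled along the edges of a graph $X$ gives rise to a \textit{continuous-time quantum walk}, described by the unitary matrices
\[ U(t)=\exp(itA), \]
where $A$ is the adjacency matrix of $X$. There is \textit{perfect state transfer} between distinct vertices $u$ and $v$ at time $\tau>0$ if $U(\tau)e_u$ is a scalar multiple of $e_v$. The least such $\tau$ is the \textit{minimum time}.

For Cayley graphs of abelian groups this phenomenon is well understood. Cubelike graphs were treated in \cite{BGS,CG}. Tan, Feng and Cao \cite{TFC} gave a criterion for all abelian groups. They also bounded the minimum time of a cubelike graph, and used bent functions to attain the bound in odd dimension. Most work on non-abelian groups assumes that the connecting set is \textit{normal}, that is, a union of conjugacy classes. See for example \cite{CPRS,PS}, and see \cite{CCL} for non-normal sets in dihedral groups.

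Sin and Sorci \cite{SS} characterized perfect state transfer on normal Cayley graphs of an extraspecial group of order $2^{2n+1}$. Transfer always takes $g$ to $zg$, where $z$ is the central involution, the minimum time has the form $\pi/2^k$, and partial spreads give examples with $k=n$. They asked what happens for non-normal connecting sets, and for special groups such as the Heisenberg groups. Recently \'Arnad\'ottir and Guo \cite{AG} showed that every normal Cayley graph of an extraspecial $2$-group is cubelike, so graphs that really depend on the group must be non-normal. They also gave examples of transfer along a noncentral involution at time $\pi/2$, and found by computer $38$ graphical regular representations of non-abelian groups of order $32$ with perfect state transfer.

We take up both questions of Sin and Sorci. Our main result, Theorem~\ref{main}, lists all triples $(G,w,\tau)$ such that a connected Cayley graph of the extraspecial $2$-group $G$ has transfer from $1$ to $w$ with minimum time $\tau$. For $n\ge2$ the times are $\pi/2,\dots,\pi/2^n$ when $w$ is central and $\pi/2,\dots,\pi/2^{n-1}$ when $w$ is any other involution, with a single exception in a group of order $128$.

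Sections 2 and 3 contain the background on Cayley graphs and extraspecial groups. In section 4 we extend the criterion of \cite{SS} to all connecting sets and prove the classification. In section 5 we treat special groups and Heisenberg groups, and we construct an infinite family of graphical regular representations with perfect state transfer. In section 6 we show that the one spectral condition in our criterion cannot be traded for an efficient test, unless $\mathrm{FPT}=\mathrm{W}[1]$. Section 7 lists some questions that remain open.

\section{Preliminaries}

Let $G$ be a finite group and let $S\subseteq G\setminus\{1\}$ be closed under inversion. In $X=\Cay(G,S)$ the neighbors of $g$ are the elements $sg$ with $s\in S$. We identify a subset of $G$ with the sum of its elements in $\C G$, and we let $\C G$ act on itself by left multiplication. Then $A=S$, and there is perfect state transfer from $g$ to $wg$ at time $\tau$ exactly when $w\neq1$ and $\exp(i\tau S)$ is a scalar multiple of $w$. We call $w$ the \textit{target}. If $S\ne\emptyset$ and $X$ is integral, we put
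\[ f(X)=\gcd\{|S|-\theta:\theta\textnormal{ an eigenvalue of }X\}. \]
The first lemma is a form of results of Godsil \cite{G} and Coutinho \cite{Co}.

\begin{lemma}\label{basic}
The graph $X$ admits perfect state transfer with target $w$ at time $\tau$ if and only if $w$ is an involution with $wS=Sw$, and there are integers $f>0$ and $c$ such that $\tau$ is an odd multiple of $\pi/f$ and the eigenvalues $\theta$ of $S$ are integers satisfying
\[ \theta\equiv c\ \textnormal{ on }\ker(w-1),\qquad \theta\equiv c+f\ \textnormal{ on }\ker(w+1)\pmod{2f}. \]
In this case $c\equiv|S| \pmod{2f}$, and the transfer times are the odd multiples of $\pi/f(X)$.
\end{lemma}

\begin{proof}
The conditions are plainly sufficient. Suppose that $\exp(i\tau S)=\gamma w$. The left side is symmetric and commutes with $S$, so $w^2=1$ and $wS=Sw$. The all-ones vector gives $\gamma=e^{i\tau|S|}$, so $\tau(|S|-\theta)\in\pi\Z$ for every $\theta$. Summing over the eigenvalues shows that $\tau/\pi$ is rational. Hence each $\theta$ is rational, and so an integer, and $j=\tau f(X)/\pi$ is an integer. The element $R=\exp(i\pi(S-|S|)/f(X))$ satisfies $R^2=1$ and $R^j=w$. Thus $j$ is odd and $R=w$, which gives the congruences with $f=f(X)$.
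\end{proof}

\begin{lemma}\label{odd}
Let $G$ be a $2$-group, let $X$ be integral with $S\ne\emptyset$, and write $f(X)=2^km$ with $m$ odd. Then $k\ge1$, and $m$ divides $|S\cap gG'|$ for every $g\notin G'$. If $S$ is normal then $m=1$.
\end{lemma}

\begin{proof}
The augmentation ideal of $\F_2G$ is nilpotent, so some power of $|S|-S$ lies in $2\Z G$. Hence every $|S|-\theta$ is even. For $g\notin G'$ we have
\[ \sum_{\chi\textnormal{ linear}}\chi(g^{-1})\big(\chi(S)-|S|\big)=|G:G'|\,|S\cap gG'|, \]
and the left side is $f(X)$ times an algebraic integer. If $S$ is normal and $s\in S$, the same reasoning applies to
$\sum_{\chi\in\Irr(G)}\chi(1)\chi(s^{-1})\big(\chi(S)/\chi(1)-|S|\big)=|G|$.
\end{proof}

Passing to complements, as in \cite{SS}, will often let us ignore connectivity.

\begin{lemma}\label{comp}
If some Cayley graph of $G$ admits perfect state transfer with target $w$ at time $\tau$, and $|G|\tau\in2\pi\Z$, then so does a connected one.
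\end{lemma}

\begin{proof}
The element $G\in\C G$ is central with eigenvalues $0$ and $|G|$. So $\exp(i\tau(G-1-S))$ is also a multiple of $w$, and either $X$ or its complement is connected.
\end{proof}

Our bounds on the time will come from the following inequality.

\begin{lemma}\label{var}
Let $M>0$ and $|\delta|\le M$. Take two finite lists of real numbers, each of mean $0$, with mean squares $a$ and $b$. Suppose that any entry of the first minus any entry of the second is congruent to $M+\delta$ modulo $2M$. Then $a+b\ge M^2-\delta^2$, and equality implies $ab=0$.
\end{lemma}

\begin{proof}
Each list lies in one class modulo $2M$. Let $u,v\in[0,M]$ be the distances of these classes from $2M\Z$, so that $u+v\ge D:=M-|\delta|$. After negating the first list if necessary, its entries satisfy $(\theta-u)(\theta-u+2M)\ge0$. Averaging gives $a\ge u(2M-u)$, and likewise $b\ge v(2M-v)$. If $u\ge D$, then $a\ge D(2M-D)=M^2-\delta^2$ and both claims follow. The case $v\ge D$ is the same. Otherwise $0<u,v<D$, and $a+b>(u+v)(2M-D)\ge M^2-\delta^2$.
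\end{proof}

\section{Extraspecial Groups}

We recall some standard facts; see \cite[Chapter 5]{Go}. Let $G$ be extraspecial of order $2^{2n+1}$ with center $Z=\langle z\rangle$, and let a bar denote images in $V=G/Z=\F_2^{2n}$. The rule $g^2=z^{Q(\bar g)}$ defines a nondegenerate quadratic form $Q$ on $V$, and two elements commute exactly when their images are orthogonal. The Witt index of $Q$ is $n$ or $n-1$, and accordingly $G$ is written $2^{1+2n}_+$ or $2^{1+2n}_-$. Orthogonal decompositions of $V$ correspond to central products, under which the signs multiply. We have $D_8=2^{1+2}_+$ and $Q_8=2^{1+2}_-$.

The linear characters of $G$ are $\chi_y(g)=(-1)^{y\cdot\bar g}$ for $y\in\F_2^{2n}$. There is one more irreducible representation $\rho$, which we take to be unitary. It has degree $2^n$, it satisfies $\rho(z)=-I$, and its trace vanishes outside $Z$.

For a function $F$ on $\F_2^{2n}$ put $\hat F(y)=\sum_vF(v)(-1)^{y\cdot v}$. A function with values $\pm1$ is \textit{bent} if $\hat F$ takes only the values $\pm2^n$. For example, $(-1)^Q$ is bent.

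Let $E_p$ be the extraspecial group of order $2^{2p+1}$ generated by involutions $\gamma_1,\dots,\gamma_{2p}$ with $[\gamma_a,\gamma_b]=z$ for $a\ne b$. Then $E_2=2^{1+4}_-$. Define $\gamma_5\in E_2$ by $\gamma_1\cdots\gamma_5=1$. No two of $\gamma_1,\dots,\gamma_5$ commute, and the noncentral involutions of $E_2$ are the ten elements $\gamma_a$ and $z\gamma_a$.

The next lemma uses the averaging construction of intertwiners familiar from the Weil representation.

\begin{lemma}\label{flat}
Let $E$ be extraspecial of order $2^{2j+1}$ with $j\ge2$. There is a transversal $K$ of $Z$ in $E$ such that $\rho(K)^*\rho(K)=4^jI$ for every unitary representation $\rho$ of $E$ with $\rho(z)=-I$.
\end{lemma}

\begin{proof}
The group $E$ is a central product of copies of $Q_8$ and at most one copy of $E_2$. An automorphism of order $3$ of $Q_8$ fixes no nonzero vector of $Q_8/Z$. The automorphism of $E_2$ that cycles $\gamma_1,\dots,\gamma_5$ fixes no nonzero vector of $E_2/Z$. So $E$ has an automorphism $\varphi$ such that $\varphi-1$ is invertible on $E/Z$.

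The element $\varphi(x)x^{-1}$ depends only on $xZ$, so $K=\{\varphi(x)x^{-1}:x\in E\}$ is a transversal. Since $\varphi(h)Kh^{-1}=K$ for all $h\in E$, the element $\sum_{x,x'\in K}x^{-1}x'$ is central in $\C E$. Its coefficients at $1$ and $z$ are $4^j$ and $0$. Every noncentral class is a coset of $Z$, whose sum is killed by $\rho$.
\end{proof}

\section{Perfect State Transfer}

In this section $G$ is extraspecial of order $2^{2n+1}$ and $S$ is any connecting set. Let $\epsilon=1$ if $z\in S$ and $\epsilon=0$ otherwise, and put
\[ T=\{s\in S\setminus Z:sz\notin S\},\qquad H=\rho(T),\qquad d_y=|\{s\in S:y\cdot\bar s=1\}|. \]
An element $s$ of order $4$ has inverse $sz$, so $T$ consists of involutions. They are distinct modulo $Z$, so the eigenvalues of $H$ have mean $0$ and mean square $|T|$. The set $S\setminus(T\cup Z)$ is a union of cosets of $Z$, and $S$ is normal exactly when $T=\emptyset$. We have
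\begin{equation}\label{spec}
\chi_y(S)=|S|-2d_y,\qquad \rho(S)=H-\epsilon I.
\end{equation}

\begin{theorem}\label{crit}
A connected graph $X=\Cay(G,S)$ admits perfect state transfer with target $w$ at time $\tau$ if and only if $\tau$ is an odd multiple of $\pi/2^k$ for some $k\ge1$ such that:
\begin{enumerate}[label=(\roman*)]
\item $w$ is an involution that commutes with each element of $T$;
\item $d_y\equiv2^{k-1}(y\cdot\bar w)\pmod{2^k}$ for all $y$;
\item every eigenvalue of $H+2^{k-1}(I-\rho(w))$ is an integer congruent to $|S|+\epsilon$ modulo $2^{k+1}$.
\end{enumerate}
The minimum time is then $\pi/2^k$. The conditions are sufficient for transfer at time $\tau$ even when $X$ is disconnected.
\end{theorem}

\begin{proof}
For $t\in T$ we have $wtw^{-1}\in\{t,tz\}$, so $wS=Sw$ if and only if $w$ centralizes $T$. A generating set meets some nontrivial coset of $Z=G'$ in one or two elements. So if $X$ is connected and integral, then $f(X)=2^k$ with $k\ge1$, by Lemma~\ref{odd}. By (\ref{spec}), conditions (ii) and (iii) are the congruences of Lemma~\ref{basic} with $f=2^k$.
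\end{proof}

If $T=\emptyset$, then (iii) says that $w=z$ and $k=\nu_2(|S|+\epsilon)$, where $\nu_2$ is the $2$-adic valuation, and we recover the theorem of Sin and Sorci. We now determine for which $w$ and $k$ the conditions can be met, starting with the central target. For normal $S$, the bound in the next lemma also follows from \cite{AG} and \cite{TFC}.

\begin{lemma}\label{central}
If (i)--(iii) hold with $w=z$, then $k\le n$. They hold with $w=z$ and $k=n$ if and only if $S$ is normal and the function $B_S$, equal to $1$ on $\bar S$ and $-1$ on $V\setminus\bar S$, is bent.
\end{lemma}

\begin{proof}
Define $F(0)=0$ and $F(\bar g)=|S\cap gZ|-1$ for $g\notin Z$. The values of $\hat F$ have mean $0$ and mean square $4^n-1-|T|$, and
\[ \hat F(y)=\chi_y(S)-\epsilon+1\quad(y\ne0),\qquad \hat F(0)=|S|-\epsilon+1-4^n. \]
By (ii) and (iii), every eigenvalue $\eta$ of $H$ and every $y\ne0$ satisfy
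\begin{equation}\label{diff}
\eta-\hat F(y)\equiv2^k+2\epsilon-1\pmod{2^{k+1}}.
\end{equation}
By averaging, we may choose $\eta$ with $\eta^2\le|T|$ and $y\ne0$ with $\hat F(y)^2\le4^n-|T|$. Then $2^k-1\le|\eta|+|\hat F(y)|\le2^n\sqrt2$, and so $k\le n$.

If $k=n$, then (\ref{diff}) also holds for $y=0$. The two mean squares add up to $4^n-1$, which is the case of equality in Lemma~\ref{var} with $M=2^n$ and $\delta=2\epsilon-1$. Thus $|T|=0$ or $|T|=4^n-1$. The latter is impossible because $G$ has elements of order $4$, so $S$ is normal.

For normal $S$ we have $\hat B_S(y)\equiv\chi_y(S)+\epsilon\pmod{2^{n+1}}$ and $\rho(S)=-\epsilon I$. So the conditions with $k=n$ say that every $\hat B_S(y)$ is an odd multiple of $2^n$. By Parseval's identity this means that $B_S$ is bent.
\end{proof}

\begin{lemma}\label{noncentral}
If (i)--(iii) hold with $w\ne z$, then $k\le\max(1,n-1)$ and $(G,k)\ne(2^{1+6}_-,2)$.
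\end{lemma}

\begin{proof}
Put $T'=T\setminus wZ$ and $H'=\rho(T')$, so that $H=H'+\delta\rho(w)$ with $\delta\in\{0,\pm1\}$. The eigenspaces $W_\pm$ of $\rho(w)$ have equal dimension and are $H'$-invariant. Both $H'$ and $H'\rho(w)$ have trace $0$, so $H'$ has trace $0$ on each of $W_\pm$. The mean squares of its eigenvalues on $W_+$ and $W_-$ add up to $2|T'|$. By (iii), an eigenvalue on $W_-$ minus an eigenvalue on $W_+$ is congruent to $2^k+2\delta$ modulo $2^{k+1}$. Lemma~\ref{var} gives
\begin{equation}\label{size}
2|T'|\ge4^k-4.
\end{equation}
The images of the elements of $T'$ are distinct singular vectors of $\bar w^\perp\setminus\langle\bar w\rangle$. If $n=1$ there are none, so $k=1$. If $n\ge2$ then $\bar w^\perp$ contains a nonsingular vector, so $|T'|<2^{2n-1}-2$ and $k\le n-1$.

Now suppose that $G=2^{1+6}_-$ and $k=2$. Then $C_G(w)=\langle w\rangle\times E_2$, so
\[ H'=\sum_{a=1}^5\big(b_a\rho(\gamma_a)+c_a\rho(w\gamma_a)\big),\qquad b_a,c_a\in\{0,\pm1\}. \]
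The $\rho(\gamma_a)$ anticommute. Hence the eigenvalues of $H'$ on $W_\pm$ are $r_\pm$ and $-r_\pm$, where $r_\pm\geq 0$ and $r_\pm^2=\sum_a(b_a\pm c_a)^2$. By (iii) both $r_\pm$ are multiples of $4$. By (\ref{size}), $12\le r_+^2+r_-^2=2|T'|\le20$. Therefore $\{r_+,r_-\}=\{0,4\}$, so $|T'|=8$ and $|b_a|=|c_a|$ for all $a$. After renumbering, the image of $T'$ is $\{\bar\gamma_a,\bar\gamma_a+\bar w:1\le a\le4\}$.

The vectors $\bar w,\bar\gamma_1,\dots,\bar\gamma_4$ are independent. Choose $y$ to take the value $1$ on $\bar w$ and $0$ on the other four, and $y'$ to take the value $1$ on $\bar\gamma_1$ and $0$ on the other four. Exactly one $s\in T$ has $y\cdot\bar s=y'\cdot\bar s=1$, so an odd number of $s\in S$ do. Twice this number equals $d_y+d_{y'}-d_{y+y'}$, which is divisible by $4$ by (ii). This is a contradiction.
\end{proof}

There are no further obstructions.

\begin{theorem}\label{main}
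Let $G$ be an extraspecial group of order $2^{2n+1}$ and let $w\in G$ be an involution. Some connected Cayley graph of $G$ admits perfect state transfer with target $w$ and minimum time $\tau$ if and only if $\tau=\pi/2^k$ for an integer $k$ such that either:
\begin{enumerate}[label=(\alph*)]
\item $w=z$ and $1\le k\le n$; or
\item $w\ne z$, $1\le k\le\max(1,n-1)$, and $(G,k)\ne(2^{1+6}_-,2)$.
\end{enumerate}
For $n\ge2$, a connected graph $\Cay(G,S)$ has minimum time $\pi/2^n$ if and only if $S$ is normal and $B_S$ is bent.
\end{theorem}

\begin{proof}
Necessity and the last statement follow from Theorem~\ref{crit} and Lemmas~\ref{central} and~\ref{noncentral}. By Lemma~\ref{comp} and Theorem~\ref{crit}, it remains to find in each case a set $S$, not necessarily generating $G$, with transfer to $w$ at time $\pi/2^k$.

In case (a), let $S$ be the set of elements of order $4$ in an extraspecial subgroup of order $2^{2k+1}$, and apply Lemma~\ref{central} to that subgroup. In case (b) with $k=1$, take $S=\{w\}$.

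Next let $w\ne z$ and $k=2$. By hypothesis the Witt index of $Q$ is at least $3$. So $w$ lies in an elementary abelian subgroup $L$ of order $8$ with $z\notin L$. Choose $x\notin LZ$ and put
\[ T=(L\setminus\{1,w\})\cup\{wz\},\qquad S=T\cup\{z\}\cup xZ\cup xwZ. \]
Condition (i) is clear. The set $T$ contributes $0$ or $4$ to $d_y$, and the two cosets together contribute $2(y\cdot\bar w)$ modulo $4$, so (ii) holds. We have $|S|+\epsilon=13$ and
\[ H+2(I-\rho(w))=\rho(L)+I-4\rho(w). \]
The eigenvalues of $\rho(L)$ are $0$ and $8$, so (iii) holds.

Lastly let $w\ne z$ and $3\le k\le n-1$. Split off from $V$ a hyperbolic plane containing $\bar w$, and then a second hyperbolic plane. This gives noncommuting involutions $a,b\in C_G(w)$ and an extraspecial subgroup $E$ of order $2^{2k-1}$ that centralizes $w$, $a$ and $b$, with $\bar w,\bar a,\bar b$ independent modulo $\bar E$. Take $K\subseteq E$ from Lemma~\ref{flat}, let $K_i=\{x\in K:x^2=z^i\}$, and put
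\[ T_0=bK_0\cup abK_1. \]
Since $(ab)^2=z$, this is a set of involutions. The matrix $R_0=\rho(K_0)$ is Hermitian and $R_1=\rho(K_1)$ is skew-Hermitian, and $R_0+R_1$ is $2^{k-1}$ times a unitary matrix. Hence $R_0R_1=R_1R_0$ and $R_0^2-R_1^2=4^{k-1}I$. As $\rho(b)$ and $\rho(ab)$ anticommute, we get $\rho(T_0)^2=4^{k-1}I$.

For a linear character $\chi$ we have
\[ \chi(T_0)=\chi(b)\sum_{x\in K}\chi(a)^{Q(\bar x)}\chi(x). \]
This is $\pm2^{k-1}$ if $\chi(a)=-1$, by bentness, and it is a multiple of $4^{k-1}$ if $\chi(a)=1$.

Let $C\subseteq E$ consist of one preimage of each nonsingular vector in a nondegenerate subspace of $\bar E$ of dimension $2k-4$. By bentness again, $\chi(C)$ is $\pm2^{k-3}$ or $2^{2k-5}\pm2^{k-3}$, and so is an odd multiple of $2^{k-3}$. Put
\[ P=\langle a,w,z\rangle C,\qquad S=T_0\cup wT_0\cup P. \]
The union is disjoint, and $P$ is a union of nontrivial cosets of $Z$. Thus $S$ is a connecting set with $wS=Sw$. The value $\chi(P)$ is an odd multiple of $2^k$ if $\chi(a)=\chi(w)=1$, and is $0$ otherwise.

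It follows that $\chi(S)=(1+\chi(w))\chi(T_0)+\chi(P)$ is an odd multiple of $2^k$ when $\chi(w)=1$, and is $0$ when $\chi(w)=-1$. Also $\rho(S)=(I+\rho(w))\rho(T_0)$ has eigenvalues $\pm2^k$ where $w$ acts as $1$, and vanishes where $w$ acts as $-1$. Lemma~\ref{basic} now applies with $c=f=2^k$.
\end{proof}

\section{Special Groups and Heisenberg Groups}

A $2$-group $G$ is \textit{special} if its center $Z$ is elementary abelian and coincides with both $G'$ and the Frattini subgroup. The main examples come from a power $q$ of $2$ and an $n$-dimensional $\F_q$-space $W$ with a nondegenerate symmetric bilinear form. The \textit{Heisenberg group} $\Heis_n(q)$ is the set $W\times W\times\F_q$ with the product
\[ (a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+\langle a,b'\rangle). \]
Up to isomorphism it does not depend on the form, and $\Heis_n(2)=2^{1+2n}_+$. Its noncentral classes are the nontrivial cosets of $Z\cong\F_q$. Its nonlinear irreducible representations $\rho_\lambda$ are indexed by the nontrivial characters $\lambda$ of $Z$, and act on functions $\phi:W\to\C$ by
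\[ (\rho_\lambda(a,b,c)\phi)(x)=\lambda(c+\langle x,b\rangle)\,\phi(x+a). \]

We first deal with normal connecting sets. For a special group $G$ and $\lambda\in\Irr(Z)$, let $R_\lambda$ be the subgroup $\{g\in G:[g,G]\subseteq\ker\lambda\}$.

\begin{theorem}\label{normal}
A normal Cayley graph $\Cay(G,S)$ of a special $2$-group admits perfect state transfer with target $w$ at time $\tau$ if and only if $1\ne w\in Z$ and $\tau$ is an odd multiple of $\pi/2^k$ for some $k\ge1$ such that
\[ |S|-\mu(S\cap R_\lambda)\equiv2^{k-1}(1-\lambda(w))\pmod{2^{k+1}} \]
for all $\lambda\in\Irr(Z)$ and all linear characters $\mu$ of $R_\lambda$ extending $\lambda$.

If $G=\Heis_n(q)$ with $q\ge4$, this happens if and only if the cubelike graph $\Cay(Z,S\cap Z)$ admits perfect state transfer with target $w$ at time $\tau$, and then $\tau\ge2\pi/q$.
\end{theorem}

\begin{proof}
A target is central because $\exp(i\tau S)$ is central. Let $\chi\in\Irr(G)$ lie over $\lambda$. In the corresponding representation $R_\lambda$ acts by scalars, through some extension $\mu$ of $\lambda$. Every $\mu$ arises in this way, by Frobenius reciprocity. An element $g\notin R_\lambda$ is conjugate to $gc$ for some $c\in Z$ with $\lambda(c)=-1$, so $\chi(g)=0$. Thus $\chi(S)/\chi(1)=\mu(S\cap R_\lambda)$, and the first statement follows from Lemmas~\ref{basic} and~\ref{odd}.

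For the second, put $S_0=S\cap Z$. Suppose that either graph has target $w$ and minimum time $\pi/2^k$. Choose nontrivial $\lambda,\lambda'$ with $\lambda(w)=1$ and $\lambda'(w)=-1$. Then $\lambda(S_0)$ and $\lambda'(S_0)$ are eigenvalues of both graphs, and by Lemma~\ref{basic} they differ by an odd multiple of $2^k$. The function $\lambda-\lambda'$ takes each of the values $\pm2$ exactly $q/4$ times, so $2^k\le q/2$. The eigenvalues of the central element $S-S_0$ are multiples of $q$. Hence $\exp(itS)=\exp(itS_0)$ whenever $t$ is a multiple of $\pi/2^k$.
\end{proof}

Non-normal sets behave quite differently. To see this we lift a partial spread to a family of subgroups, where \cite{SS} takes its full preimage. Subgroups of this kind are familiar from the theory of Kerdock sets \cite{CCKS}.

Let $r=q^d$, let $\Tr:\F_r\to\F_q$ be the trace, and realize $\Heis_{2d}(q)$ on $W=\F_r^2$ with $\langle a,b\rangle=\Tr(a_1b_2+a_2b_1)$. For $\alpha\in\F_r$ put $Q_\alpha(a)=\Tr(\alpha a_1a_2)$. Since $Q_\alpha(a+a')=Q_\alpha(a)+Q_\alpha(a')+\langle a,\alpha a'\rangle$, the set
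\[ L_\alpha=\{(a,\alpha a,Q_\alpha(a)):a\in W\} \]
is an elementary abelian subgroup of order $r^2$. Any two of these subgroups have complementary images in $G/Z$. For $2\le N\le r$, let $T_N$ be the union of $N$ of the sets $L_\alpha\setminus\{1\}$. It consists of involutions that are distinct modulo $Z$, and the differences of their images span $G/Z$.

\begin{lemma}\label{spread}
All eigenvalues of $T_N$ are integers congruent to $-N$ modulo $r$. The eigenvalues of each $\rho_\lambda(T_N)$ lie in
\[ \{-N,\ r(r-1)-N,\ r(r-1+N)-N\}. \]
\end{lemma}

\begin{proof}
A linear character takes the value $0$ or $r^2$ on $L_\alpha$. The matrix $\rho_\lambda(L_\alpha)$ is $r^2$ times an orthogonal projection and has trace $r^2$, so it has rank one. The real vector $u_\alpha(x)=\lambda(Q_\alpha(x))$ is fixed by $L_\alpha$ and has squared norm $r^2$, so $\rho_\lambda(L_\alpha)=u_\alpha u_\alpha^{\top}$. For $\alpha\ne\beta$,
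\[ u_\alpha^{\top}u_\beta=\sum_{x_1,x_2\in\F_r}\lambda\big(\Tr((\alpha+\beta)x_1x_2)\big)=r. \]
The nonzero eigenvalues of $\rho_\lambda(T_N)+NI=\sum u_\alpha u_\alpha^{\top}$ are therefore those of the $N\times N$ Gram matrix $r(r-1)I+rJ$.
\end{proof}

\begin{theorem}\label{heis}
Let $G$ be a special $2$-group with center $Z$ of order $q$. If a connected Cayley graph of $G$ admits perfect state transfer with target $w$, then its minimum time is $\pi/(2^km)$, where $k\ge1$, $m$ is odd, and
\begin{equation}\label{range}
m<q\ \textnormal{ if }w\in Z,\qquad 2m\le q\ \textnormal{ if }w\notin Z.
\end{equation}
Conversely, fix $q$, $k\ge1$ and an odd $m\geq 1$. For all sufficiently large $n$, every involution $w\in\Heis_n(q)$ satisfying (\ref{range}) is the target of a connected Cayley graph of $\Heis_n(q)$ with minimum time $\pi/(2^km)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{odd}, $k\ge1$ and $m$ divides $|S\cap sZ|\le q$ for each $s\in S\setminus Z$. So $m<q$. If $w\notin Z$, choose $s\in S$ with $[s,w]\ne1$. Since $wS=Sw$, the set $S\cap sZ$ is invariant under multiplication by $[s,w]$. Its size is then even, so $2m\le q$.

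For the converse put $N=3\cdot2^{k-1}m$. Choose $r=q^d\ge N$ with $2^{k+1}\mid r$ and $m\mid r-1$. Let $j=n-2d\ge4$. Then $G=\Heis_n(q)$ is the central product of $G_1=\Heis_{2d}(q)$ and $G_2=\Heis_j(q)$. Isometries of the quadratic form $(a,b)\mapsto\langle a,b\rangle$ on $G/Z$ lift to automorphisms of $G$. So by Witt's theorem we may assume that $w=(0,b_0,c_0)\in G_2$.

We first build a generating set of $G_2$ with convenient eigenvalues. Let $q=2^e$ and let $v_1,\dots,v_{ej}$ be an $\F_2$-basis of $\F_q^j$. Choose pairwise disjoint affine lines $\Lambda_i=p_i+\F_qv_i$. This can be done greedily, as there are $q^{j-1}\ge ejq$ lines in each direction. Put
\[ g_i=(v_i,0,0),\qquad M_i=\{(0,b,\langle p_i,b\rangle):\langle v_i,b\rangle=0\}. \]
By (\ref{range}) there is a set $D_i\subseteq Z$ of size $m$ or $2m$ that is invariant under multiplication by $[g_i,w]$. The disjoint union $B=\bigcup_iD_ig_iM_i$ consists of involutions, generates $G_2$, and satisfies $wB=Bw$.

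The matrix $\rho_\lambda(M_i)$ is $q^{j-1}$ times the projection onto the functions supported on $\Lambda_i$, and $g_i$ acts on these functions as an involution. Since the lines are disjoint, the eigenvalues of $\rho_\lambda(B)$ are integer multiples of $q^{j-1}$. The values of linear characters on $B$ are multiples of $mq^{j-1}$.

Next choose $D\subseteq wZ$ of size $m$ whose elements have product $w$. Since $m$ is odd, any $m$-subset of $wZ$ has a translate by $Z$ with this property. Note that $D\cap BZ=\emptyset$. With $T_N\subseteq G_1$, put
\[ S=T_N(D\cup B). \]
The products here are distinct involutions, so $S$ is a connecting set. It generates $G$, because the differences of $\bar T_N$ span $G_1/Z$ and $B$ generates $G_2$.

The elements $T_N$, $B$, $w$ and the members of $Z$ are commuting Hermitian operators. Take a common eigenvector, on which $T_N$ and $B$ act as $\eta$ and $\beta$. Suppose that exactly $h$ elements of $D$ act on it as $-1$. Then $w$ acts as $(-1)^h$, and $S$ acts as
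\[ \theta=\eta\,(m-2h+\beta). \]
Since $\eta\equiv-N\pmod{2^{k+1}}$ and $4\mid\beta$, we have $\theta\equiv-Nm+2^kh\pmod{2^{k+1}}$. If $Z$ acts nontrivially, then $m\mid\eta$ by Lemma~\ref{spread}. If $Z$ acts trivially, then $h\in\{0,m\}$ and $m\mid\beta$. In both cases $m\mid\theta$, and therefore
\[ \theta\equiv-Nm+2^kmh\pmod{2^{k+1}m}. \]
By Lemma~\ref{basic} there is transfer to $w$ at time $\pi/(2^km)$, and $f(X)$ is an odd multiple of $2^km$. For $t\in T_N$ we have $|S\cap twZ|=m$, so Lemma~\ref{odd} gives $f(X)=2^km$.
\end{proof}

\begin{remark}
When $m>1$, Lemma~\ref{odd} shows that these graphs are not normal Cayley graphs of any group. For a small example take $G=\Heis_2(4)$, $1\ne w\in Z$ and $S=T_3(Z\setminus\{w\})$. The eigenvalues are $135,39,3,-9,-21$ on $\ker(w-1)$ and $21,9,-3$ on $\ker(w+1)$, so the minimum time is $\pi/6$.
\end{remark}

For $q=2$, Lemma~\ref{spread} gives graphs that are Cayley graphs of an extraspecial group and of no other group.

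\begin{theorem}\label{grr}
For every even $n\ge4$, the group $G=2^{1+2n}_+$ has a Cayley graph that admits perfect state transfer at time $\pi/2$ and whose full automorphism group is $G$.
\end{theorem}

\begin{proof}
Let $T=(L_0\cup L_1)\setminus\{1\}$. Choose bases $x_1,\dots,x_n$ of $\bar L_0$ and $y_1,\dots,y_n$ of $\bar L_1$, and put $y_0=y_1+y_2$. Consider the tree formed by three paths of lengths $1$, $2$ and $2n-3$ with a common end. Its color classes have sizes $n$ and $n+1$, and we label them by the $x_i$ and the $y_j$. The $2n$ vectors $x_i+y_j$ given by the edges span every $y_j+y_{j'}$, hence $\bar L_1$, and hence $V$. So they form a basis $\mathcal B$, which is disjoint from $\bar T$.

Let $P$ be the preimage of $\mathcal B$ and let $S=T\cup P\cup\{z\}$. The eigenvalues of $T$ are congruent to $2$ modulo $4$, and those of the central element $P$ are multiples of $4$. Therefore $\exp(i\pi S/2)=-iz$.

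Let $\sigma$ be an automorphism of the graph fixing $1$. It commutes with $U(\pi/2)$, so it permutes the cosets of $Z$. Counting edges between cosets shows that the induced map preserves both $\Cay(V,\mathcal B)$ and $\Cay(V,\bar T)$. The former is a hypercube, so the induced map is linear and permutes $\mathcal B$.

Two elements of $\mathcal B$ differ by an element of $\bar T$ exactly when the corresponding edges of the tree meet. The line graph of the tree is a triangle with pendant paths of lengths $0$, $1$ and $2n-4$, which has no nontrivial automorphism. So $\sigma$ fixes each coset. If $\sigma$ fixes $g$ and $t\in T$, then $\sigma$ fixes $tg$, the only neighbor of $g$ in $tgZ$. Since $T$ generates $G$, we get $\sigma=1$.
\end{proof}

\section{The Complexity of the Criterion}

For a normal connecting set in an extraspecial group, transfer at time $\pi/2$ is decided by the single congruence $|S|+\epsilon\equiv2\pmod4$. One would like to replace condition (iii) of Theorem~\ref{crit} by something similar. Coutinho and Godsil \cite{CoG} decide perfect state transfer in time polynomial in the number of vertices, but here that number may be exponential in $|S|$. We show that time polynomial in $|S|$ is not to be expected.

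We use three known results.
\begin{enumerate}[label=(\arabic*)]
\item For each $\phi:\{\pm1\}^K\to\{0,1\}$ there are $5\times5$ permutation matrices $P_1(\sigma),\dots,P_L(\sigma)$, each depending on one coordinate of $\sigma$, whose product is the identity if $\phi(\sigma)=0$ and a $5$-cycle if $\phi(\sigma)=1$ (Barrington \cite{Ba}).
\item Every totally real algebraic integer is an eigenvalue of an integer symmetric matrix (Estes; see \cite{Sa}).
\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm decides whether a graph on $v$ vertices has an $h$-clique in time $F(h)v^{O(1)}$ with $F$ computable (Downey and Fellows \cite{DF}).
\end{enumerate}

\begin{lemma}\label{gadget}
Let $\phi:\{\pm1\}^K\to\{0,1\}$ satisfy $\phi(-\sigma)=\phi(\sigma)$. There is a symmetric matrix $M(\sigma)$ with entries in $\{0,\pm\sigma_1,\dots,\pm\sigma_K\}$ whose eigenvalues are all integers if and only if $\phi(\sigma)=0$.
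\end{lemma}

\begin{proof}
Take $P_1,\dots,P_L$ as in (1), padded so that $L\ge3$, and let $C$ be the adjacency matrix of the $L$-cycle. Consider the additive inverse eigenvalue problem (compare \cite{Fr})
\[ \det\big(xI-\textnormal{diag}(b_1,\dots,b_L)-tC\big)=(x-1)(x-2)\cdots(x-L). \]
This is a system of $L$ equations in the $b_j$. Its leading forms are, up to sign, the elementary symmetric polynomials, which have no common nontrivial zero. By B\'ezout's theorem it has at most $L!$ complex solutions. At $t=0$ it has $L!$ real solutions, each with nonzero Jacobian, and these persist for small $t$. Fix a small rational $t>0$. The solutions are then finite in number and all real, so they are algebraic with only real conjugates. Write one of them as $b_j=p_j(\beta)$, where $p_j\in\Q[x]$ and $\beta$ is a totally real algebraic integer.

Let $B$ be an integer symmetric matrix with eigenvalue $\beta$. Let $\Pi$ be the orthogonal projection onto the sum of its eigenspaces for the conjugates of $\beta$. This is a rational matrix commuting with $B$. Let $M_1(\sigma)$ be the symmetric $L\times L$ block matrix with diagonal blocks $I_5\otimes p_j(B)\Pi$, with block $tP_j(\sigma)\otimes\Pi$ in position $(j,j+1)$ modulo $L$, and with zero blocks off the cycle.

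On $\ker\Pi$ this matrix vanishes. On the rest, diagonalize $B$, move all the $P_j$ to one edge by a block diagonal conjugation, and diagonalize their product. We find that the remaining eigenvalues are the roots of
\[ (x-1)\cdots(x-L)+t^L(2-\zeta-\zeta^{-1}), \]
where $\zeta$ runs over the eigenvalues of $P_1\cdots P_L$. If $\phi(\sigma)=0$ these roots are rational. If $\phi(\sigma)=1$, a primitive fifth root of unity gives an irrational coefficient, and hence an irrational root.

The entries of $M_1$ are rational affine functions of $\sigma$. So a positive multiple $M_2(\sigma)$ of $\sigma_1M_1(\sigma_1\sigma)$ has entries that are integer linear forms in $\sigma$. As $\phi$ is even, $M_2(\sigma)$ has rational spectrum exactly when $\phi(\sigma)=0$.

It remains to remove the weights. For a large elementary abelian $2$-group $U$, write the $(a,b)$ entry of $M_2$ as $\sum_{u\in U}e_{ab}(u)$, with $e_{ab}(u)=e_{ba}(u)\in\{0,\pm\sigma_1,\dots,\pm\sigma_K\}$. Let $\Omega$ be the product of one copy of $U$ for each unordered pair $\{a,b\}$, where $a=b$ is allowed. Define
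\[ M_{(a,\omega),(b,\omega')}=e_{ab}(\omega_{ab}+\omega'_{ab}),\qquad\omega,\omega'\in\Omega. \]
The characters $\xi$ of $\Omega$ split $M$ into blocks with entries $\sum_\omega\xi(\omega)e_{ab}(\omega_{ab})$. The trivial character gives $(|\Omega|/|U|)M_2$. Any other block is an integer matrix supported on at most one pair $\{a,b\}$, and so has integer eigenvalues. Rational eigenvalues of the integer matrix $M(\sigma)$ are integers, and the lemma follows.
\end{proof}

In the next theorem, $G$ is given by the squares and commutators of $2n$ generators, and $S$ is listed as words in normal form. For connected graphs $|S|\ge2n$, so the input has size polynomial in $|S|$.

\begin{theorem}\label{hard}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm running in time polynomial in $|S|$ decides whether a connected Cayley graph $\Cay(G,S)$ of an extraspecial $2$-group admits perfect state transfer. The same holds if the target $z$ and the time $\pi/2$ are prescribed.
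\end{theorem}

\begin{proof}
Let $Y$ be a graph and $h\ge2$. Adding isolated vertices, assume that $Y$ has vertex set $\F_2^s$ with $s\ge1$. On the space $W$ of all $(v_1,\dots,v_h,x)\in(\F_2^s)^h\times\F_2^{2s}$ define, for $i<j$,
\[ \sigma_{ij}=(-1)^{x\cdot(v_i,v_j)},\qquad \sigma'_{ij}=\begin{cases}-\sigma_{ij},&\text{if $v_i$ and $v_j$ are adjacent,}\\ \sigma_{ij},&\text{otherwise.}\end{cases} \]
Let $\phi$ take the value $1$ exactly when all the products $\sigma_{ij}\sigma'_{ij}$ equal $-1$. Let $M$, of order $p$, be the matrix given by Lemma~\ref{gadget}. It depends only on $h$, and can be found by exhaustive search. Regarding its entries as functions on $W$, we see that $M$ has integer spectrum at every point of $W$ if and only if $Y$ has no $h$-clique.

Each nonzero entry $\sigma$ of $M$ is a bent function, of Maiorana--McFarland type, in the $4s$ coordinates $(v_i,v_j,x)$; this is seen by summing over $x$ first. Thus $4^s\sigma$ is a signed sum of all $16^s$ characters in those coordinates. In the group $G_0=\Heis_{\dim W}(2)$, the elements $(0,b,c)$ act on functions on $W$ as multiplication by signed characters. So there is a set $R(\sigma)$ of $16^s$ such elements, distinct modulo $Z$, whose sum acts as multiplication by $4^s\sigma$. Put $R(0)=\emptyset$.

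Let $G$ be the central product of $G_0$ and two copies of $E_p$, with generators $\gamma_a$ and $\gamma'_b$. Let $\tilde M=M\otimes J_2$, and put
\[ T=\bigcup_{a,b=1}^{2p}R(\tilde M_{ab})\gamma_a\gamma'_b,\qquad S=T\cup P\cup\{z\}. \]
Here $P$ is the preimage of a basis of $G/Z$ made up of bases of the three factors. The set $T$ consists of involutions and is disjoint from $P$, and $S$ generates $G$. The pair $(G,S)$ can be written down in time $F(h)2^{O(s)}$ with $F$ computable. The eigenvalues of $P$ are multiples of $4$. Because of the factor $J_2$, so are the values $\chi_y(T)$.

Let $\Gamma_a$ be the image of $\gamma_a$ in the nonlinear irreducible representation of $E_p$. Then $\rho(T)$ is the direct sum, over the points of $W$, of the matrices $4^s\sum_{a,b}\tilde M_{ab}\,\Gamma_a\otimes\Gamma_b$. We diagonalize these in the usual way for free fermions. Let $u_1,\dots,u_{2p}$ be real orthonormal eigenvectors of $\tilde M$, with eigenvalues $2\theta_1,\dots,2\theta_p,0,\dots,0$, where the $\theta_i$ are the eigenvalues of $M$. The matrices $\Delta_i=\sum_au_i(a)\Gamma_a$ are anticommuting involutions, and
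\[ \sum_{a,b}\tilde M_{ab}\,\Gamma_a\otimes\Gamma_b=2\sum_{i=1}^p\theta_i\,\Delta_i\otimes\Delta_i. \]
The involutions $\Delta_i\otimes\Delta_i$ commute, and conjugation by $\Delta_i\Delta_{2p}\otimes I$ negates only the $i$th term on the right. So the eigenvalues are exactly the numbers $2(\pm\theta_1\pm\dots\pm\theta_p)$.

If $Y$ has no $h$-clique, then all eigenvalues of $T$ are multiples of $4$, and $\exp(i\pi S/2)=iz$. If $Y$ has an $h$-clique, then some $\theta_i$ is irrational at some point of $W$. In that case $\Cay(G,S)$ is not integral, and by Lemma~\ref{basic} it has no perfect state transfer at all. The theorem now follows from the result of Downey and Fellows.
\end{proof}

\begin{remark}
In this construction the numbers $|S\cap gZ|$ depend only on $h$ and $s$, and not on the edges of $Y$. So, with no complexity assumption, these numbers do not determine whether perfect state transfer occurs. In particular, no criterion in terms of $|S|$, $\epsilon$ and the $d_y$ alone extends from normal sets to all connecting sets.
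\end{remark}

\section{Conclusion}

For extraspecial $2$-groups, dropping normality creates new targets and graphs that are not cubelike, but no new transfer times. For $n\ge2$ the fastest time is reached only by normal sets. Unlike the results of \cite{SS}, the classification depends on the isomorphism type of the group. For Heisenberg groups over larger fields, normal sets add nothing to the walk on the center, while arbitrary sets give transfer at arbitrarily small times and with every odd factor allowed by (\ref{range}).

We have not settled the following questions.
\begin{enumerate}
\item The converse in Theorem~\ref{heis} needs $n$ to be large. For $q\ge4$, what is the least $n$ for which a given time $\pi/(2^km)$ occurs in $\Heis_n(q)$?
\item Is the problem of Theorem~\ref{hard} coNP-hard? The matrices in our proof of Lemma~\ref{gadget} are too large to show this.
\item Which targets, times and amplitudes of fractional revival occur on non-normal Cayley graphs of extraspecial $2$-groups?
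\end{enumerate}

\end{document}
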